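\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}

\begin{document}

\noindent{\Large\bf A Martingale Proof of the Extension Theorem}

\medskip
\noindent{\Large\bf for Skew Convolution Semigroups}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract:} A short proof is given of the theorem of
Dawson and Li that a centered skew convolution semigroup with finite
second moments on a real separable Hilbert space becomes
differentiable on the entrance space. The conditional expectations of
the whole path of the Ornstein-Uhlenbeck process form a martingale,
and the driving L\'evy process is obtained by integrating the shift
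operators against it. No structure theory of skew convolution
semigroups is used, and neither is the L\'evy-Khintchine formula. The
same martingale yields the c\`adl\`ag strong Markov realization, for
which the entrance space need not be enlarged.

\bigskip

\section{Introduction}

Let $(T_t)_{t\ge0}$ be a strongly continuous semigroup of bounded
linear operators on a real separable Hilbert space $H$. By a {\it skew
convolution semigroup} (SC-semigroup) for $(T_t)_{t\ge0}$ one means a
family of probability measures on $H$ solving
\begin{equation}\label{1.1}
\mu_{r+t}=(T_t\mu_r)*\mu_t,\qquad r,t\ge0.
\end{equation}
This is the Chapman-Kolmogorov equation for the kernels
\begin{equation}\label{1.2}
Q^\mu_t(x,\cdot)=\delta_{T_tx}*\mu_t,\qquad t\ge0,\ x\in H,
\end{equation}
and a Markov process with these kernels is called an {\it
Ornstein-Uhlenbeck process} (OU-process). We work under the hypotheses
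of Dawson and Li \cite{DL04}, namely
\begin{equation}\label{1.3}
\int_H\|x\|^2\mu_t(dx)<\infty\quad\mbox{and}\quad
\int_H x\,\mu_t(dx)=0,\qquad t\ge0.
\end{equation}
Hilbert spaces are identified with their duals. Write $\mathcal I(H)$
for the set of centered infinitely divisible probability measures on
$H$ with finite second moment. The {\it exponent} of
$\lambda\in\mathcal I(H)$ is the continuous function $\psi$ with
$\psi(0)=0$ and $\hat\lambda=e^{-\psi}$, the hat denoting the
characteristic functional. Following \cite{DL04}, we call
$(\mu_t)_{t\ge0}$ {\it differentiable} if, for such an exponent,
\begin{equation}\label{1.4}
\hat\mu_t(a)=\exp\bigg\{-\int_0^t\psi(T_s^*a)\,ds\bigg\},
\qquad t\ge0,\ a\in H.
\end{equation}

Semigroups of the form (\ref{1.4}) and their OU-processes were studied
by Bogachev {\it et al} \cite{BRS96} and by Fuhrman and R\"ockner
\cite{FR00}. A solution of (\ref{1.1}) and (\ref{1.3}) need not have
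this form. The main theorem of Dawson and Li
\cite[Theorem~3.3]{DL04} says that it always does once $H$ is embedded
in the entrance space $\tilde H$ of $(T_t)_{t\ge0}$. They went on to
construct a c\`adl\`ag strong Markov realization in a still larger
space $\bar H$; see also Li \cite{L11} for an account of the subject.
Their proof rests on a chain of earlier results. Each $\mu_t$ is
infinitely divisible by a theorem of Schmuland and Sun \cite{SS01}, so
the L\'evy-Khintchine formula splits it into a Gaussian and a jump
part. Dawson {\it et al} \cite[Theorems~2.1 and~2.2]{DLSS04} show that
both parts are absolutely continuous in $t$, differentiate the
covariance operators, disintegrate the L\'evy measures, and correct
the derivatives on null sets to get an entrance law. In \cite{DL04}
this entrance law is lifted to a measure on a path space, which is
shown to be carried by $\tilde H$ and to have the required exponent.

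The aim of this note is to replace that whole chain by one identity
and one estimate. Take the OU-process started from zero, and let $N_t$
be the conditional expectation of its entire path given the history up
to time $t$. The identity says that shifting the path $N_t$ by $t$
gives the state at time $t$, viewed as an element of $\tilde H$. With
$\theta_t$ denoting the shift, we put
$Y_t=\int_0^t\theta_s\,dN_s$. This is a L\'evy process in $\tilde H$,
and the theorem is the formula
\[
\theta_tN_t=\int_0^t\theta_{t-s}\theta_s\,dN_s
=\int_0^t\theta_{t-s}\,dY_s.
\]
The estimate justifies these integrals as limits of Riemann sums, and
it uses only the orthogonality of martingale increments. Both are
established in section~2, and the extension theorem is deduced in
section~3. In section~4 the c\`adl\`ag process of \cite{DL04} is read
off from a c\`adl\`ag version of $N$.

The closest earlier argument known to us is that of Jurek
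\cite[Theorem~1]{J08}. For a {\it group} $(T_t)$ he obtains a driving
L\'evy process by integrating $T_{-s}$ against an additive process
with marginals $\mu_t$. Additive processes are also used by Ouyang and
R\"ockner \cite{OR16} to prove infinite divisibility. Writing a given
stochastic convolution as a moving image of a martingale in a larger
space is the dilation method of Hausenblas and Seidler \cite{HS01},
or the moving frame of Filipovi\'c {\it et al} \cite{FTT10}. Taking
the predicted future as the state is the idea of Knight's prediction
process \cite{K75} and of the forward curve lifts of Volterra
processes; see e.g.\ \cite{GP25}. Here these ideas are applied in the
reverse direction: the martingale comes first, and the noise is
constructed from it.

\section{The prediction martingale}

We begin by recalling the entrance space of \cite{DL04}. Choose
$c_0\ge1$ and $b>b_0\ge0$ with $\|T_t\|\le c_0e^{b_0t}$. Let
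\[
K=L^2((0,\infty),e^{-2bs}ds;H),
\]
with inner product $\lan\cdot,\cdot\ran_\sim$ and norm
$\|\cdot\|_\sim$. The shifts $\theta_tf(s)=f(t+s)$ form a strongly
continuous semigroup on this separable Hilbert space, and
$\|\theta_t\|\le e^{bt}$. An {\it entrance path} is a map
$\tilde x:(0,\infty)\to H$ with $\tilde x(r+t)=T_t\tilde x(r)$ for
$r,t>0$. It is continuous and of order $e^{b_0s}$ at infinity, so it
lies in $K$ exactly when it is square integrable near zero. The
entrance paths lying in $K$ form the {\it entrance space} $\tilde H$.
For $s>0$ the evaluation
\[
\pi_s\tilde x:=\tilde x(s)=\frac1s\int_0^sT_{s-u}\tilde x(u)\,du
\]
is bounded from $\tilde H$ to $H$. Hence a sequence in $\tilde H$ that
converges in $K$ converges pointwise to an entrance path, and
$\tilde H$ is closed in $K$. Let $\tilde T_t$ be the restriction of
$\theta_t$ to $\tilde H$, and define the bounded injection
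$J:H\to\tilde H$ by $Jx(s)=T_sx$. Directly from the definitions,
\begin{equation}\label{2.1}
\tilde T_tJ=JT_t,\qquad J\pi_s=\tilde T_s,\qquad
\pi_{s+t}=T_t\pi_s,\qquad s>0,\ t\ge0.
\end{equation}

Now let $(\mu_t)_{t\ge0}$ satisfy (\ref{1.1}) and (\ref{1.3}). Taking
second moments in $\mu_0=\mu_0*\mu_0$ shows that $\mu_0=\delta_0$.
Kolmogorov's theorem provides a Markov process $\{X_t:t\ge0\}$ with
$X_0=0$ and kernels (\ref{1.2}) on a complete probability space
$\Omega$. Let $(\F_t)_{t\ge0}$ be its natural filtration augmented by
the null sets. By (\ref{1.2}), for $0\le r\le t$,
\begin{equation}\label{2.2}
X_{r,t}:=X_t-T_{t-r}X_r
\quad\mbox{is independent of $\F_r$ and has law $\mu_{t-r}$.}
\end{equation}
We write $\|\cdot\|_2$ for the norm of $L^2(\Omega;H)$ or
$L^2(\Omega;K)$.

\begin{lemma}\label{l2.1}
The map $s\mapsto X_s$ is right continuous in $L^2(\Omega;H)$, and
$\int_0^\infty e^{-2bs}\|X_s\|_2^2\,ds<\infty$.
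\end{lemma}

\begin{proof}
Put $m(t)=\|X_t\|_2^2$. By (\ref{2.2}) and (\ref{1.3}),
\begin{equation}\label{2.3}
m(r+t)=m(t)+\|T_tX_r\|_2^2,
\end{equation}
so $m$ is non-decreasing. Taking for $r$ a continuity point of $m$ and
letting $t\downarrow0$, we get $m(0+)=0$; compare the proof of
\cite[Lemma~2.1]{DLSS04}. Thus, for every $r\ge0$,
\[
\|X_{r+t}-X_r\|_2^2=m(t)+\|T_tX_r-X_r\|_2^2\to0,\qquad t\downarrow0.
\]
Also (\ref{2.3}) gives $m(n+1)\le m(n)+c_0^2e^{2b_0n}m(1)$. Hence
$m(n)\le c_0^2ne^{2b_0n}m(1)$, and the integral is finite since
$b>b_0$.
\end{proof}

By Fubini's theorem, $L^2((0,\infty),e^{-2bs}ds;L^2(\Omega;H))$ is
canonically isometric to $L^2(\Omega;K)$. So Lemma~\ref{l2.1} lets us
regard the path $s\mapsto X_s$ as one centered random variable
$X\in L^2(\Omega;K)$. Define the $K$-valued martingale
\[
N_t=\E[X|\F_t],\qquad t\ge0.
\]
Then $N_0=0$. Conditional expectation acts only on the variable
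$\omega$, so by (\ref{2.2}) the element $N_t$ is represented by
\begin{equation}\label{2.4}
N_t(s)=\E[X_s|\F_t]=
\begin{cases}X_s,&s\le t,\\ T_{s-t}X_t,&s>t.\end{cases}
\end{equation}
In particular $\theta_tN_r=JT_{t-r}X_r$ for $r\le t$. This gives the
basic identity: almost surely,
\begin{equation}\label{2.5}
\theta_tN_t=JX_t\quad\mbox{and}\quad
\theta_t(N_t-N_r)=JX_{r,t}.
\end{equation}

\begin{lemma}\label{l2.2}
For $t,\delta>0$ let $\varepsilon_t(\delta)$ be the supremum of
\[
\bigg\|\sum_{j=1}^n(\theta_{u_j}-\theta_{v_j})
(N_{s_j}-N_{s_{j-1}})\bigg\|_2
\]
over all $n\ge1$, $0\le s_0<\dots<s_n\le t$ and $u_j,v_j\in[0,t]$ with
$|u_j-v_j|\le\delta$. Then $\varepsilon_t(\delta)\to0$ as
$\delta\to0$.
\end{lemma}

\begin{proof}
Let $P$ be an orthogonal projection of finite rank in $K$, and write
$N=PN+(I-P)N$. Martingale increments remain orthogonal in
$L^2(\Omega;K)$ when deterministic bounded operators are applied to
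them. Therefore
\[
\varepsilon_t(\delta)\le
\|X\|_2\sup_{u,v\in[0,t],\,|u-v|\le\delta}\|(\theta_u-\theta_v)P\|
+2e^{bt}\|(I-P)X\|_2 .
\]
The second term can be made arbitrarily small by the choice of $P$.
For fixed $P$ the first tends to zero with $\delta$, because
$u\mapsto\theta_uP$ is continuous in operator norm.
\end{proof}

\section{Differentiable extensions}

By a {\it L\'evy process} we mean a stochastically continuous process
which starts at zero and has stationary independent increments. The
mesh of a partition $\Delta$ is denoted by $|\Delta|$.

\begin{lemma}\label{l3.1}
There is a centered, square integrable L\'evy process $\{Y_t:t\ge0\}$
in $\tilde H$ such that, for every $t>0$ and every partition
$\Delta=\{t_k\}$ of $[0,t]$,
\begin{equation}\label{3.1}
\bigg\|JX_t-\sum_k\tilde T_{t-t_k}(Y_{t_k}-Y_{t_{k-1}})\bigg\|_2
\le\varepsilon_t(|\Delta|).
\end{equation}
\end{lemma}

\begin{proof}
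For a partition $\Delta=\{t_k\}$ of an interval $[r,t]$ put
\begin{equation}\label{3.2}
S(\Delta)=\sum_kJX_{t_{k-1},t_k}
=\sum_k\theta_{t_k}(N_{t_k}-N_{t_{k-1}}),
\end{equation}
the two sums being equal by (\ref{2.5}). Let $\Delta'=\{s_j\}$ refine
$\Delta$, and let $s_j^*$ be the least point of $\Delta$ with
$s_j^*\ge s_j$. Then
\[
S(\Delta)-S(\Delta')
=\sum_j(\theta_{s_j^*}-\theta_{s_j})(N_{s_j}-N_{s_{j-1}})
\]
has norm at most $\varepsilon_t(|\Delta|)$. Any two partitions have a
common refinement, so by Lemma~\ref{l2.2} the sums $S(\Delta)$
converge in $L^2(\Omega;\tilde H)$ to a limit $Y_{r,t}$ as
$|\Delta|\to0$. Set $Y_0=0$ and $Y_t=Y_{0,t}$. Joining partitions of
$[0,r]$ and $[r,t]$ shows that $Y_{r,t}=Y_t-Y_r$.

By (\ref{2.2}) and the first sum in (\ref{3.2}), the variable
$Y_{r,t}$ is centered, $\F_t$-measurable and independent of $\F_r$.
Its law is the weak limit of $(J\mu_{(t-r)/n})^{*n}$, so it depends
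only on $t-r$. The function $t\mapsto\|Y_t\|_2^2$ is then additive and
non-negative, hence linear. Thus $Y$ is continuous in $L^2$ and is a
L\'evy process.

Finally take $r=0$, with $\Delta$ and $\Delta'$ as above. Since
$JX_t=\theta_t(N_t-N_0)$,
\[
JX_t-\sum_k\theta_{t-t_k}S(\Delta'\cap[t_{k-1},t_k])
=\sum_j(\theta_t-\theta_{t-s_j^*+s_j})(N_{s_j}-N_{s_{j-1}}).
\]
This too has norm at most $\varepsilon_t(|\Delta|)$. Letting
$|\Delta'|\to0$ gives (\ref{3.1}).
\end{proof}

The extension theorem of \cite{DL04} now follows.

\begin{theorem}\label{t3.1}
Let $(\mu_t)_{t\ge0}$ be an SC-semigroup for $(T_t)_{t\ge0}$
satisfying $(\ref{1.3})$. Then $(J\mu_t)_{t\ge0}$ is a centered
differentiable SC-semigroup for $(\tilde T_t)_{t\ge0}$. More
precisely, there is exactly one $\lambda\in\mathcal I(\tilde H)$ whose
exponent $\psi$ satisfies
\begin{equation}\label{3.3}
\widehat{J\mu_t}(\tilde a)
=\exp\bigg\{-\int_0^t\psi(\tilde T_s^*\tilde a)\,ds\bigg\},
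\qquad t\ge0,\ \tilde a\in\tilde H,
\end{equation}
and $\lambda$ is the weak limit of $(J\mu_{1/n})^{*n}$.
\end{theorem}

\begin{proof}
Since $JT_t=\tilde T_tJ$, properties (\ref{1.1}) and (\ref{1.3}) pass
to the image measures. Let $\lambda$ be the law of $Y_1$ in
Lemma~\ref{l3.1}. It belongs to $\mathcal I(\tilde H)$ and is the
stated limit. As for any L\'evy process, $Y_h$ has characteristic
functional $e^{-h\psi}$. So (\ref{3.1}) with $t_k=kt/n$ yields
\[
\E e^{i\lan JX_t,\tilde a\ran_\sim}
=\lim_{n\to\infty}\exp\bigg\{-\frac tn\sum_{k=1}^n
\psi(\tilde T^*_{t-kt/n}\tilde a)\bigg\}.
\]
On a Hilbert space the adjoint semigroup is strongly continuous, so
$s\mapsto\psi(\tilde T_s^*\tilde a)$ is continuous and (\ref{3.3})
follows. Differentiating (\ref{3.3}) at $t=0$ recovers $\psi$, which
proves uniqueness.
\end{proof}

In \cite[Theorem~2.2]{DL04} the measure $\lambda$ is introduced
through a formula on $H$. The next result recovers that
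characterization and shows that the two measures agree. Note that
$\psi(\pi_s^*\,\cdot)$ is the exponent of the law of $\tilde x(s)$
under $\lambda$.

\begin{theorem}\label{t3.2}
The map $(\mu_t)_{t\ge0}\mapsto\lambda$ is a bijection from the
SC-semigroups satisfying $(\ref{1.3})$ onto $\mathcal I(\tilde H)$.
Its inverse is given by
\begin{equation}\label{3.4}
\hat\mu_t(a)=\exp\bigg\{-\int_0^t\psi(\pi_s^*a)\,ds\bigg\},
\qquad t\ge0,\ a\in H.
\end{equation}
\end{theorem}

\begin{proof}
As $J$ is injective, $J^*$ has dense range. Hence $J\mu_t$ determines
$\mu_t$, and the map is injective by (\ref{3.3}). Now take any
$\lambda\in\mathcal I(\tilde H)$ and a L\'evy process $L$ such that
$L_1$ has law $\lambda$. Fix $t>0$, let $[s]_n$ be the least multiple
of $t/n$ that is at least $s$, and put
$Z_n=\sum_{k=1}^n\pi_{kt/n}(L_{kt/n}-L_{(k-1)t/n})$. The increments of
$L$ are centered, independent and stationary, so
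\[
\|Z_n-Z_m\|_2^2=\int_0^tds\int_{\tilde H}
\|\tilde x([s]_n)-\tilde x([s]_m)\|^2\lambda(d\tilde x).
\]
Here $\tilde x([s]_n)\to\tilde x(s)$ and
$\|\tilde x([s]_n)\|\le c_0e^{b_0t}\|\tilde x(s)\|$, a bound which is
square integrable for $ds\,\lambda(d\tilde x)$ on
$(0,t]\times\tilde H$. Thus $Z_n$ converges in $L^2(\Omega;H)$. The
law $\mu_t$ of the limit satisfies (\ref{1.3}), and
\[
\hat\mu_t(a)=\lim_{n\to\infty}
\exp\bigg\{-\int_0^t\psi(\pi_{[s]_n}^*a)\,ds\bigg\}.
\]
By (\ref{2.1}), $\pi_{[s]_n}^*a=\pi_s^*T^*_{[s]_n-s}a\to\pi_s^*a$.
Dividing the inequality
$|1-e^{-h\psi(\tilde a)}|\le\frac12\E\lan L_h,\tilde a\ran_\sim^2$ by
$h$ and letting $h\to0$ gives
$|\psi(\tilde a)|\le\frac12\E\lan L_1,\tilde a\ran_\sim^2$. So the
integrands are dominated by a constant multiple of
$\int\|\tilde x(s)\|^2\lambda(d\tilde x)$, and (\ref{3.4}) holds. By
(\ref{2.1}), this formula implies (\ref{1.1}), and for $a=J^*\tilde a$
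it becomes (\ref{3.3}).
\end{proof}

The families $(J\mu_t)_{t\ge0}$ are therefore exactly the {\it
differentiable} SC-semigroups on $\tilde H$. The converse stated in
\cite[Theorem~3.4]{DL04} omits this qualification, but it is needed.
For example, take the Brownian semigroup on $H=L^2(\mathbb R^2)$, whose
kernel $g_s$ has $\|g_s\|^2=1/(4\pi s)$. Then
$\|Jg_s\|_\sim^2=O(\log(1/s))$ as $s\to0$. If $B$ is a real Brownian
motion, the laws of $\int_0^tJg_s\,dB_s$ thus form a centered
SC-semigroup on $\tilde H$ with finite second moments. Were they of
the form $J\mu_t$, we would have
$\int\lan x,a\ran^2\mu_t(dx)=\int_0^t\lan g_s,a\ran^2ds$ for $a$ in
the range of $J^*$. Summing over an orthonormal basis of $H$ in this
range would give $\int\|x\|^2\mu_t(dx)=\infty$ for $t>0$, contrary to
(\ref{1.3}).

\section{Ornstein-Uhlenbeck processes}

We keep the processes $X$, $N$ and $Y$ constructed above. A square
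integrable martingale in a separable Hilbert space has a c\`adl\`ag
modification if it is right continuous in $L^2$. (Regularize the
coordinates in an orthonormal basis, and apply Doob's maximal
inequality to the tails of the expansion.) This applies to $Y$. It
also applies to $N$: by (\ref{2.4}) and Lemma~\ref{l2.1}, each map
$t\mapsto N_t(s)$ is right continuous in $L^2(\Omega;H)$ with norm at
most $\|X_s\|_2$, so dominated convergence gives right continuity in
$L^2(\Omega;K)$. From now on $N$ and $Y$ are taken c\`adl\`ag.

\begin{lemma}\label{l4.1}
The process $\{\theta_tN_t:t\ge0\}$ is a modification of
$\{JX_t:t\ge0\}$, and almost all its paths are c\`adl\`ag in
$\tilde H$.
\end{lemma}

\begin{proof}
The first assertion is (\ref{2.5}). The paths are c\`adl\`ag in $K$
because $(t,f)\mapsto\theta_tf$ is jointly continuous. Almost surely
they lie in the closed subspace $\tilde H$ at all rational times, and
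hence at all times.
\end{proof}

To include all the starting points allowed in \cite{DL04}, we recall
the space $\bar H$ used there. Let $\tilde A$ be the generator of
$(\tilde T_t)_{t\ge0}$ and fix $\alpha>b_0$. Since
$\|\tilde T_t\|\le\|T_t\|$, the resolvent
$\tilde U_\alpha=(\alpha-\tilde A)^{-1}$ exists, and $\bar H$ is the
completion of $\tilde H$ for the weaker norm
$\|\tilde x\|_-=\|\tilde U_\alpha\tilde x\|_\sim$. The operators
$\tilde T_t$ commute with $\tilde U_\alpha$, so they extend to a
strongly continuous semigroup $(\bar T_t)_{t\ge0}$ on $\bar H$. Its
generator $\bar A$ is a closed extension of $\tilde A$, and
$\|\tilde A\tilde x\|_-=\|\alpha\tilde U_\alpha\tilde x-\tilde x\|_\sim$
on the dense subspace $D(\tilde A)$ of $\tilde H$. Hence $\bar A$ is
defined on $\tilde H$ and is bounded from $\tilde H$ to $\bar H$.
Regarding $J\mu_t$ as a measure on $\bar H$, put
$\bar Q_t(\bar x,\cdot)=\delta_{\bar T_t\bar x}*J\mu_t$.

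\begin{theorem}\label{t4.1}
For each $\bar x\in\bar H$, the process
$\bar X_t=\bar T_t\bar x+\theta_tN_t$ is a c\`adl\`ag strong Markov
process in $\bar H$ with transition semigroup $(\bar Q_t)_{t\ge0}$,
and almost surely
\begin{equation}\label{4.1}
\bar X_t=\bar T_t\bar x+Y_t+\int_0^t\bar T_{t-s}\bar AY_s\,ds,
\qquad t\ge0.
\end{equation}
If $\bar x\in\tilde H$, the process stays in $\tilde H$ and is
c\`adl\`ag for $\|\cdot\|_\sim$. If $\bar x=Jx$ with $x\in H$, then
$\bar X_t\in JH$ a.s.\ for each $t\ge0$, and $J^{-1}\bar X_t$ (set
equal to zero when $\bar X_t\notin JH$) is an OU-process started at
$x$ with transition semigroup $(Q_t^\mu)_{t\ge0}$.
\end{theorem}

\begin{proof}
Both c\`adl\`ag properties follow from Lemma~\ref{l4.1}. Since
$\bar X_t-\bar T_{t-r}\bar X_r=JX_{r,t}$ a.s., (\ref{2.2}) gives the
Markov property with semigroup $(\bar Q_t)_{t\ge0}$. Each $\bar Q_t$
preserves bounded continuous functions and the paths are right
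continuous. So the strong Markov property follows by approximating a
stopping time from above by discrete ones. If $\bar x=Jx$, then
$\bar X_t=J(T_tx+X_t)$ a.s., and $T_tx+X_t$ is an OU-process started
at $x$ by (\ref{2.2}).

It remains to check (\ref{4.1}). Summation by parts turns the sum in
(\ref{3.1}) into
\[
Y_t+\sum_k(\tilde T_{t-t_{k-1}}-\tilde T_{t-t_k})Y_{t_{k-1}}
=Y_t+\sum_k\int_{t_{k-1}}^{t_k}\bar T_{t-s}\bar AY_{t_{k-1}}\,ds.
\]
A path of $Y$ is bounded in $\tilde H$ on $[0,t]$ and has at most
countably many discontinuities. As $|\Delta|\to0$, the last sum
therefore converges in $\bar H$ to the integral in (\ref{4.1}). By
(\ref{3.1}), equation (\ref{4.1}) holds a.s.\ for each $t$. Both sides
are right continuous, so it holds for all $t$ simultaneously.
\end{proof}

Dawson and Li define their process by (\ref{4.1}), with $Y$ a
c\`adl\`ag L\'evy process of exponent $\psi$. Thus Theorem~\ref{t4.1}
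contains \cite[Lemma~4.3 and Theorem~4.1]{DL04}. The c\`adl\`ag
property in $\tilde H$ itself is not stated there. Once
Theorem~\ref{t3.1} is known, that property could also be derived from
the bound $\|\tilde T_t\|\le e^{bt}$ by the dilation method of
\cite{FTT10,HS01}.

\end{document}
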